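# Piecewise polynomial state preparation with optimal T-count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many input states of quantum algorithms have amplitudes that are close to piecewise polynomials. We show that every $n$-qubit state with $S$ polynomial pieces of degree less than $D$ can be prepared to error $\epsilon$ with $O\big(n+L+\sqrt{S(n+DL)}\big)$ T gates, where $L=\log(D/\epsilon)$. The breakpoints are arbitrary, and the cost does not depend on how concentrated the state is. By comparison, piecewise QSVT needs dyadic pieces and costs $O(n+D(n+L+S))$ Toffolis times the inverse filling fraction. We prove a matching lower bound when $S\ge2$, $SD\le2^{n/2}$ and $\epsilon\le 1/(8D)$. As applications, we prepare the states with amplitudes $x^\alpha$ ($\alpha>-1/2$) and $\log x$ with $O(\log\frac1\epsilon)$ T gates on any number of qubits, and the $m$-th B-spline window to exponentially small error with $O(n+m)$ T gates.

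## 1 Introduction

The cost of loading a state on a fault-tolerant computer is commonly measured by its number of T or Toffoli gates. For unstructured states the optimal count is known [1, 2] and is exponential in the number of qubits. It has recently been determined for sparse states as well [3] (see also [4]). Here we determine it for states whose amplitudes are piecewise polynomials.

Methods for loading functions include coherent arithmetic [5], Fourier and Chebyshev series [6, 7], rejection from a reference state [8], and the Quantum Singular Value Transformation (QSVT) [9, 10, 11]. More recent circuits for a single polynomial achieve logarithmic depth [12], or avoid amplitude amplification through alias sampling at a gate count at least quadratic in the degree [13].

The closest work to ours is the piecewise QSVT of O'Brien and Sünderhauf [14]. For $S$ aligned dyadic pieces of degree $d$ and length at most $2^{l_{\max}}$, it uses

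$$O\Big(\rho\,\max\big(n,\ d\,l_{\max},\ d\log\tfrac1\epsilon,\ dS\big)\Big)\tag{1}$$

Toffolis. The inverse filling fraction $\rho$ is the ratio of the maximum of the polynomials to the root mean square amplitude, and it can be as large as $2^{n/2}$. The factors of $d$ arise because QSVT queries a block encoding $\Theta(d)$ times.

We replace those queries by a local interpolation formula. This removes $\rho$ and the dyadic restriction, and makes the dependence on $d$ and $S$ a square root. Two earlier ideas are important to the construction. One is the expansion in binary digits with which Zhang, Tan, Kothari, Gosset and Gidney [15] prepare the phase gradient state. The other is Alase's interpolation circuit for trigonometric polynomials [16].

Section 2 gives the construction and states the lower bound. Section 3 treats the three example families of [14], and Section 4 extends the result to block encodings. The appendices prove three lemmas and the lower bound.

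## 2 Piecewise interpolation

Let $N=2^n$ and $D=d+1$. Let $\mathcal P(n,S,d)$ be the set of non-zero functions $f:\{0,\dots,N-1\}\to\mathbb C$ whose domain splits into at most $S$ intervals, on each of which $f$ agrees with a polynomial of degree at most $d$. Our target is

$$|f\rangle=\frac1{\|f\|}\sum_{x=0}^{N-1}f(x)|x\rangle,\qquad \|f\|^2=\sum_x|f(x)|^2 .$$

We place no condition on the breakpoints or on the size of the polynomials between grid points.

**Theorem 1.** *Let $f\in\mathcal P(n,S,d)$, $0<\epsilon\le\frac18$ and $L=\log_2(D/\epsilon)$. There is a unitary Clifford+T circuit $U$ with $\|U|0\rangle-|f\rangle|0\rangle\|\le\epsilon$ whose numbers of T gates and qubits are*

$$O\Big(n+L+\sqrt{S(n+DL)}\Big).\tag{2}$$

We first block encode Chebyshev polynomials of variable degree (Section 2.2). We then find a piecewise constant envelope $a$ of norm $O(\|f\|)$ such that $f/a$ can be block encoded from tables with $O(SD)$ entries (Section 2.3). Applying this block encoding to the envelope state gives $|f\rangle$ with constant probability (Section 2.4).

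### 2.1 Encodings

"Cost" means T-count, and $\lesssim$, $\asymp$ hide constant factors. Each circuit below uses a number of qubits at most proportional to its stated cost plus its input length.

Fix a precision $b$. An *encoding* of a function $F$ is a circuit $V$ such that, for every admissible basis state $|z\rangle$,

$$(I\otimes\langle0|)\,V\,|z\rangle|0\rangle=\frac{F(z)+O(2^{-b})}{\kappa}\,|z\rangle ,$$

where $\kappa=\Theta(1)$ is known and independent of $z$. Real numbers are stored in fixed point with $O(b)$ bits. All functions that we apply to rounded numbers have Lipschitz constant $2^{O(b)}$, so rounding is absorbed in the error term.

We use five known tools.

1. **Boolean circuits.** A circuit with $A$ AND gates and any number of XOR and NOT gates can be run reversibly at cost $O(A)$. On $b$-bit words, addition, comparison, finding the leading one and forming a unary mask each cost $O(b)$.
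2. **Tables.** A lookup among $E$ entries of $b$ bits costs $O(\sqrt{Eb})$ [1, 2].
3. **Small states.** Any state of dimension $E$ can be prepared to error $2^{-b}$ at cost $O(b+\sqrt{Eb})$ [2].
4. **Shifts.** Shifting a $b$-bit word by a variable amount $e=O(b)$ costs $O(b)$. Indeed, a shift is multiplication by $X^e$ in $\mathbb F_2[X]$, and multiplication in $\mathbb F_{2^m}$ needs only $O(m)$ AND gates [17].
5. **Products and sums.** Applying $O(1)$ encodings with separate ancillas encodes their product. If $\sum_{j=1}^E|w_j|=O(1)$, an encoding of $F(j,z)$ gives one of $\sum_jw_jF(j,z)$ at extra cost $O(b+\sqrt{Eb})$. This is a linear combination of unitaries [18], with tool 3 preparing the coefficients.

The first lemma multiplies numbers without a multiplication circuit, even when individual factors are large.

**Lemma 1.** *Suppose that $q=O(1)$ registers hold real numbers with $|v_1\cdots v_q|\le C=O(1)$. Then $v_1\cdots v_q$ has an encoding of cost $O(b)$.*

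*Proof.* Raise a flag if any factor is zero. Otherwise use shifts to write $|v_i|=2^{e_i}w_i$ with $w_i\in[\frac12,1)$. Let $\kappa\ge2^qC$ be a fixed power of two. The numbers $w_1,\dots,w_q$ and $2^{\sum e_i}/\kappa$ lie in $[0,1]$ and have $O(b)$ bits. Each becomes an amplitude through comparison with a uniform superposition [19]. The signs are applied by $Z$ gates. ∎

### 2.2 Chebyshev block encoding

We pass from powers to phases, and from phases to Chebyshev polynomials.

**Lemma 2** (proof in Appendix A). *The function $(j,u)\mapsto u^j$, for integers $0\le j\le O(b)$ and real $|u|\le\frac12$, has an encoding of cost $O(b)$.*

**Lemma 3.** *Let $1\le K\le2^{O(b)}$. The function $(k,u)\mapsto e^{2\pi iku}$, for integers $|k|\le K$ and real $u$, has an encoding of cost $O(b+\sqrt{Kb})$.*

*Proof.* Take $K$ to be a power of two and write $u=h/(16K)+\delta$, with $h$ an integer and $0\le\delta<1/(16K)$. Compute $kh\bmod16K$ at cost $O(\log^2K)$. Look up the real and imaginary parts of $e^{2\pi ikh/(16K)}$ and encode this phase by Lemma 1 and tool 5. The remaining factor is

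$$e^{2\pi ik\delta}=\sum_{j\ge0}\frac{(i\pi)^j}{j!}\Big(\frac k{4K}\Big)^j(8K\delta)^j .$$

The coefficients have absolute sum $e^\pi$, and $O(b)$ terms suffice. Two uses of Lemma 2 and tool 5 encode the sum. ∎

The next lemma recovers an analytic function from samples on a short grid. It combines a window with the circuit of [16].

**Lemma 4.** *Fix compact intervals $J\subset\operatorname{int}J'$ and a complex neighbourhood $\Omega$ of $J'$. Let $b\le\Lambda\le2^{O(b)}$. Let $g_z$ be a family of holomorphic functions with $|g_z|\le e^\Lambda$ on $\Omega$ and $|g_z|\le1$ on $J'$. There are $O(\Lambda)$ points $u_m\in J'$, independent of $z$, with the following property. Any encoding of $(z,m)\mapsto g_z(u_m)$ gives an encoding of $(z,u)\mapsto g_z(u)$ for $u\in J$, at extra cost $O(\sqrt{\Lambda b})$.*

*Proof.* Rescale by a power of two so that $J'\subset(-\frac14,\frac14)$. As a function of $v=\sin2\pi u$, each $g_z$ is holomorphic and bounded by $e^\Lambda$ on a fixed Bernstein ellipse around $v(J')$. Its Chebyshev truncation of degree $j$ therefore has error $O(e^{\Lambda-\Omega(j)})$ [20, Theorem 8.2]. So there is a polynomial $Q_z$ of degree $O(\Lambda)$ with $|Q_z(\sin2\pi u)-g_z(u)|\le2^{-b}$ on $J'$. Since $|Q_z|\le2$ on $v(J')$, Chebyshev's growth inequality gives $|Q_z|\le2^{C\Lambda}$ on $[-1,1]$ for a constant $C$.

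Take an interval lying strictly between $J$ and $J'$, and convolve its indicator with the probability density proportional to $\cos^{2p}\pi u$ on $\mathbb R/\mathbb Z$. For a large enough $p=O(\Lambda)$, the result $W$ takes values in $[0,1]$, is at least $1-2^{-b}$ on $J$, and is at most $2^{-b-C\Lambda}$ outside $J'$. Hence

$$G(u)=W(u)\,Q_z(\sin2\pi u)$$

is a trigonometric polynomial of degree at most $A$, for a power of two $A=O(\Lambda)$. Up to $O(2^{-b})$, it equals $Wg_z$ on $J'$, zero outside $J'$, and $g_z$ on $J$.

Let $u_m=m/(4A)$ modulo 1. The given encoding for $u_m\in J'$, together with a table of $W(u_m)$ that is set to zero outside $J'$, encodes $\Gamma=\operatorname{diag}(G(u_m))$. Let $\mathcal F$ be the Fourier transform on $\mathbb Z_{4A}$ and define

$$|\alpha_u\rangle=\frac1{\sqrt A}\sum_{k=0}^{A-1}e^{-2\pi iku}|k\rangle,\qquad|\beta_u\rangle=\frac1{\sqrt{4A}}\sum_{k'=-A}^{3A-1}e^{-2\pi ik'u}|k'\bmod4A\rangle .$$

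Since $|k'-k|<3A$, there is no aliasing, and $\langle k'|\mathcal F^\dagger\Gamma\mathcal F|k\rangle$ is the Fourier coefficient $\hat G(k'-k)$. For each $k$, the difference $k'-k$ takes every integer value in $[-A,A]$. Therefore

$$\langle\beta_u|\mathcal F^\dagger\Gamma\mathcal F|\alpha_u\rangle=\tfrac12G(u).$$

Hadamards and Lemma 3 implement $|\alpha_u\rangle$ and $\langle\beta_u|$ up to constant factors. The transform $\mathcal F$ costs $O(\log^2A)$ by additions into a phase gradient state of dimension $4A$ [21], which tool 3 prepares and unprepares. ∎

**Lemma 5.** *Let $1\le K\le2^{O(b)}$. The function $(k,\xi)\mapsto T_k(\xi)$, for $0\le k\le K$ and $\xi\in[-1,1]$, has an encoding of cost $O(b+\sqrt{Kb})$.*

*Proof.* We use Lemma 4 twice, with $\Lambda=O(K+b)$.

First take $g_k(s)=e^{2ik\arcsin s}$ for $|k|\le K$, with $J=[0,0.85]$, $J'=[-0.9,0.9]$ and $\Omega$ the open unit disc. A table of $\arcsin(u_m)/2\pi$ and Lemma 3 encode the samples. This gives an encoding of $g_k(s)$ for all $s\in[0,0.85]$.

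By parity we may assume $\xi\ge0$. Since $|T_k'|\le K^2$, we may also assume $1-\xi\ge2^{-O(b)}$. Use a shift to write $(1-\xi)/2=4^{-e}v$, with $e\ge0$ an integer and $v\in(\frac18,\frac12]$. Then

$$T_k(\xi)=\tfrac12\big[g_k(2^{-e}\sqrt v)+g_{-k}(2^{-e}\sqrt v)\big].$$

Now apply Lemma 4 in the variable $v$, with label $(k,e)$, $J=[\frac18,\frac12]$, $J'=[\frac1{16},0.7]$ and $\Omega=\{|v|<1,\ \operatorname{Re}v>0\}$. To encode a sample, look up $\sqrt{u_m}<0.85$, shift it by $e$, and call the first encoding. A single table serves every $e$, so points near $\xi=\pm1$ cost no more than the others. ∎

### 2.3 Piecewise interpolation circuit

**One polynomial.** Let $M$ be the power of two with $4D\le M<8D$. The zeros and extrema of $T_M$ are

$$y_m=\cos\frac{\pi(m+\frac12)}M\quad(0\le m<M),\qquad z_c=\cos\frac{\pi c}M\quad(0\le c\le M).$$

Set $y_{-1}=1$, $y_M=-1$, $I_c=[y_c,y_{c-1}]$ and $h_c=(1+\min(c,M-c))/M^2$. Then $z_c\in I_c$, and for $\xi\in I_c$,

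$$|I_c|\asymp h_c\asymp\frac{\sqrt{1-\xi^2}}M+\frac1{M^2}.\tag{3}$$

The Lagrange basis at the zeros is

$$\ell_m(\xi)=\frac1M\sum_{k=0}^{M-1}(2-\delta_{k0})T_k(y_m)T_k(\xi),$$

so $|\ell_m|\le2$ on $[-1,1]$. For a polynomial $p$ of degree at most $d$, define the envelope

$$a_c=\max_{c'}\ (1+|c-c'|)^{-2}\max_{I_{c'}}|p|.$$

**Lemma 6.** *We have $\sum_ch_ca_c^2\lesssim\int_{-1}^1|p|^2$. Moreover, for each $c$ there are numbers $\beta_{c,i}$ such that*

$$p(\xi)=T_M(\xi)\sum_{i=0}^3\beta_{c,i}(\xi-z_c)^i+\sum_{m=0}^{M-1}p(y_m)\Big(\frac{\xi-z_c}{y_m-z_c}\Big)^4\ell_m(\xi).\tag{4}$$

*Whenever $|\xi-z_c|\lesssim h_c$,*

$$|\beta_{c,i}(\xi-z_c)^i|\lesssim a_c,\qquad|p(y_m)|\,\Big|\frac{\xi-z_c}{y_m-z_c}\Big|^4\lesssim\frac{a_c}{(1+|m-c|)^2}.\tag{5}$$

*Proof.* Since $h_c\le h_{c'}(1+|c-c'|)$, bounding the maximum in $a_c^2$ by a sum gives $\sum_ch_ca_c^2\lesssim\sum_ch_c\max_{I_c}|p|^2$. On any interval $I$,

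$$|I|\max_I|p|^2\le2\int_I|p|^2+2|I|^2\int_I|p'|^2 .$$

By (3), it follows that

$$\sum_ch_ca_c^2\lesssim\int_{-1}^1|p|^2+\int_{-1}^1\Big(\frac{1-\xi^2}{M^2}+\frac1{M^4}\Big)|p'|^2 .$$

The Legendre equation gives $\int(1-\xi^2)|p'|^2\le d(d+1)\int|p|^2$, and the $L^2$ Markov inequality [22] gives $\int|p'|^2\lesssim d^4\int|p|^2$. This proves the first claim.

Let $\beta_{c,i}$ be the Taylor coefficients of $p/T_M$ at $z_c$. Both sides of (4) have degree at most $M+3$. Their difference vanishes at the $M$ points $y_m$ and has a fourfold zero at $z_c$, so it is zero.

Next,

$$y_m-z_c=-2\sin\frac{\pi(m+c+\frac12)}{2M}\,\sin\frac{\pi(m-c+\frac12)}{2M}.\tag{6}$$

The first sine is at least $(\frac12+\min(c,M-c))/M$, and the second has modulus at least $|m-c+\frac12|/M$. Hence $|y_m-z_c|\gtrsim h_c(1+|m-c|)$. Since $|p(y_m)|\le a_c(1+|m-c|)^2$, the second bound in (5) follows.

On $I_c$, both $p$ and the sum over $m$ in (4) are therefore $O(a_c)$. Also $|T_M|\ge\frac12$ on a subinterval of $I_c$ that contains $z_c$ and has length $\asymp h_c$. The cubic in (4) is $O(a_c)$ there. Equivalence of norms on cubics gives $|\beta_{c,i}|h_c^i\lesssim a_c$. ∎

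**Blocks and cells.** Lemma 6 involves an integral, whereas $|f\rangle$ is normalised by a sum. A polynomial can be far larger between grid points than on them, but only near the ends of its piece. The following lemma is an elementary $\ell^2$ relative of Rakhmanov's theorem [23].

**Lemma 7** (proof in Appendix B). *If $p$ has degree at most $d$ and $H\ge100D$ is an integer, then $\int_D^{H-1-D}|p|^2\le3\sum_{x=0}^{H-1}|p(x)|^2$.*

We cut each piece into at most five intervals, called *blocks*. A piece with fewer than $100D$ points is a single *short block*.

For a longer piece, translated to $\{0,\dots,H-1\}$, the first $2D$ and last $2D$ points form two short blocks. The other points form three *long blocks*, according to which third of $I=[D,H-1-D]$ contains them. Choose $\mu$ with $|I|/2<2^\mu\le|I|$. Place three *frames* of length $2^\mu$ with integer endpoints in $I$: one at each end, and one centred to within $\frac12$. Since $|I|\ge97D$, each long block lies in its own frame, at distance at least $D$ from the frame's ends.

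On a long block with frame $[\phi,\phi+2^\mu]$, put $\xi=2^{1-\mu}(x-\phi)-1$ and write $f(x)=p(\xi)$. Round each $y_m$ to the nearest multiple $\tilde y_m$ of $M^{-3}$. The $c$-th *cell* of the block consists of its points with $\tilde y_c\le\xi<\tilde y_{c-1}$, and has envelope value $a_c$. These points satisfy $|\xi-z_c|\lesssim h_c$.

A non-empty cell contains a point with $1-|\xi|\ge D/2^\mu$. By (3), $2^\mu h_c\gtrsim\sqrt{2^\mu D}/M\gtrsim1$. The cell is therefore contained in a run of $2^\nu\lesssim2^\mu h_c$ consecutive integers starting at $\sigma$, where

$$\sigma=\phi+\lceil2^{\mu-1}(1+\tilde y_c)\rceil,\qquad\nu=\max\big(0,\ \mu+\lceil\log_2(\tilde y_{c-1}-\tilde y_c)\rceil\big)\le n.\tag{7}$$

In a short block, each point $x$ is its own cell, with $\sigma=x$, $\nu=0$ and envelope value $|f(x)|$.

Label each non-empty cell by the pair $\gamma$ consisting of its block and its index within the block. There are $O(SD)$ labels. Lemmas 6 and 7 give

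$$Z:=\sum_\gamma2^{\nu_\gamma}a_\gamma^2\lesssim\|f\|^2 .\tag{8}$$

Let $\gamma(x)$ be the cell containing $x$. We compute it with the next lemma.

**Lemma 8** (proof in Appendix A). *Given $E$ fixed, distinct $n$-bit keys, the number of keys not exceeding an input $x$ can be computed with $O(n+\sqrt{En})$ AND gates.*

One application finds the block of $x$. A lookup, a subtraction and a shift give $\xi$, or the position of $x$ in a short block. A second application, to the leading $O(\log M)$ bits of $\xi$, gives $c$.

**Encoding $f/a$.** From now on $b=L+O(1)$, so $M\le2^{O(b)}$. We set $f(x)/a_{\gamma(x)}=0$ when $a_{\gamma(x)}=0$. On a long block, with $m=c+r$, equation (4) becomes

$$\frac{f(x)}{a_c}=\frac1M\sum_{k=0}^{M-1}\Bigg[\sum_{i=0}^3X_i\,T_M(\xi)+\sum_{|r|\le M}\frac{Y_{r,k}}{(1+|r|)^2}\,T_k(\xi)\Bigg],\tag{9}$$

where

$$X_i=\frac{\beta_{c,i}}{a_c}(\xi-z_c)^i,\qquad Y_{r,k}=(2-\delta_{k0})\,T_k(y_m)\,(1+|r|)^2\,\frac{p(y_m)}{a_c}\Big(\frac{\xi-z_c}{y_m-z_c}\Big)^4,$$

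and $Y_{r,k}=0$ unless $0\le m<M$. By (5), all $X_i$ and $Y_{r,k}$ are $O(1)$. Apart from a factor $2-\delta_{k0}$ and a constant, each is a product of $O(1)$ numbers of size at most $M^{O(1)}$, drawn from the following list.

- The numbers $\beta_{c,i}/a_c$, $p(y_m)/\|p\|_\infty$ and $\|p\|_\infty/a_c\le(M+1)^2$. These come from tables indexed by the block and by one of $c,m$, with $O(SD)$ entries.
- The numbers $(1+|r|)^2$, $T_k(y_m)$ and the reciprocals of the sines in (6). These come from tables indexed by $r$, by $k(2m+1)\bmod4M$, and by $m\pm c$, with $O(D)$ entries.
- The difference $\xi-z_c$, which takes one lookup and one subtraction.

Treat the real and imaginary parts of the one complex factor as separate terms. Lemmas 1 and 5 then encode the general term of (9) as a function of its indices. The weights in (9) have bounded sum. Tool 5 performs the sum over $i$ and $r$, and Hadamards perform the average over $k$.

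On a short block we feed different inputs to the same circuit. We set $X_0$ to the tabulated value $f(x)/|f(x)|$, replace $T_M$ by $T_0$, and set all other terms to zero. This completes the encoding of $x\mapsto f(x)/a_{\gamma(x)}$.

### 2.4 State preparation

The envelope now serves as a reference state in the sense of [8].

1. Prepare $Z^{-1/2}\sum_\gamma2^{\nu_\gamma/2}a_\gamma|\gamma\rangle$ by tool 3.
2. Compute $\sigma_\gamma$ and $\nu_\gamma$. Apply controlled Hadamards to the lowest $\nu_\gamma$ qubits of the output register and add $\sigma_\gamma$ modulo $N$. Uncompute $\sigma_\gamma$ and $\nu_\gamma$.
3. XOR $\gamma(x)$ into the label register.
4. Apply the encoding of $f(x)/a_{\gamma(x)}$.

After step 3, the label is zero exactly when $x$ belongs to the cell that produced it. That component is $Z^{-1/2}\sum_xa_{\gamma(x)}|x\rangle$. After step 4, the component with all ancillas zero is

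$$\frac{\|f\|}{\kappa\sqrt Z}\,|f\rangle$$

up to an error of norm $O(2^{-b})$. Its amplitude is known, and it is $\Omega(1)$ by (8).

One extra qubit lowers the amplitude to $\sin\frac\pi{4j+2}$ for an integer $j=O(1)$. Then $j$ rounds of amplitude amplification [24] produce $|f\rangle|0\rangle$ to error $O(2^{-b})$. This is at most $\epsilon$ for a suitable $b=L+O(1)$.

### 2.5 Resource costs

Each operation in the following table is used $O(1)$ times.

| Operation | T-count |
|---|---|
| Finding the block and loading its frame | $O(n+\sqrt{Sn})$ |
| Shifts, additions and controlled Hadamards | $O(n+L)$ |
| Label state and tables that depend on $f$ | $O(L+\sqrt{SDL})$ |
| Finding the cell, other tables, and the terms and sums in (9) | $O(L+\sqrt{DL})$ |

The reflections in amplitude amplification have cost linear in the number of qubits, which obeys the same bounds. Summing proves Theorem 1. ∎

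The bound (2) is at most $O(n+L+SD)$, so for $d\ge1$ it is never asymptotically larger than (1). When $S$, $d$, $l_{\max}$ and $\log\frac1\epsilon$ are all of order $n$, it is $O(n^{3/2})$ in place of $O(\rho n^2)$. The next theorem (proof in Appendix C) shows that each of its terms is needed.

**Theorem 2.** *Let $S\ge2$, $SD\le2^{n/2}$ and $\epsilon\le\frac18$. Suppose that for every $f\in\mathcal P(n,S,d)$, some Clifford+T circuit prepares $|f\rangle$ to trace distance $\epsilon$ using at most $t$ T gates on every run. Ancillas, measurements and feed-forward are allowed. Then*

$$t=\Omega\Big(n+\log\tfrac1\epsilon+\sqrt{S\big(n+D\log\tfrac1\epsilon\big)}\Big).$$

If also $\epsilon\le1/D$, then $L\le2\log_2\frac1\epsilon$ and the two theorems match. A Toffoli can be built from seven T gates, so the lower bound also holds for the combined count of Toffoli and T gates.

## 3 Applications

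Theorem 1 applies to any piecewise polynomial approximation. The examples of [14] have further structure, which lowers the cost again.

### 3.1 Functions with an endpoint singularity

We take amplitude zero at $x=0$. As cells we use the $n$ shells $2^e\le x<2^{e+1}$, with $\sigma_e=2^e$ and $\nu_e=e$. Finding the leading one and shifting gives $e$ and $u=2^{-e}x-\frac32\in[-\frac12,\frac12)$. Here $b=\log_2\frac1\epsilon+O(1)$, and constants may depend on $\alpha$.

#### 3.1.1 $x^\alpha$

For any fixed real $\alpha$, the envelope $a_e=2^{e\alpha}$ satisfies (8), and

$$\frac{x^\alpha}{a_e}=\Big(\frac32\Big)^\alpha\sum_{j\ge0}\binom\alpha j\Big(\frac23\Big)^ju^j .$$

The coefficients decay geometrically, so Lemma 2 and tool 5 encode this ratio at cost $O(b)$. The label state costs $O(b+\sqrt{nb})$. Section 2.4 therefore prepares the state with $O(n+\log\frac1\epsilon)$ T gates.

For $\alpha>-\frac12$ the dependence on $n$ can be removed. Identify $|x\rangle$ with the normalised indicator of $[x/N,(x+1)/N)$ in $L^2(0,1)$. Appending a low-order qubit in the state $|+\rangle$ does not change the corresponding function. Let $F(t)=t^\alpha$ and let $F_n$ be the step function of its samples. Then

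$$\|F-F_n\|_{L^2}^2\lesssim\int_0^{1/N}F^2+\frac1{N^2}\int_{1/N}^1|F'|^2=O\big(2^{-\Omega(n)}\big).\tag{10}$$

So it suffices to prepare the state on $\min(n,O(\log\frac1\epsilon))$ qubits and append $|+\rangle$ states. The cost is $O(\log\frac1\epsilon)$.

For $0<\alpha<1$ and $n\ge\log_2\frac1\epsilon$, this is optimal among unitary circuits, by an argument in the style of [25]. After $t$ T gates, any Pauli expectation lies in $2^{-t/2}\mathbb Z[\sqrt2]$. Its conjugate under $\sqrt2\mapsto-\sqrt2$ is the expectation for the circuit with each T replaced by ZT, so it has modulus at most 1. The product of the two is an integer multiple of $2^{-t}$. Hence a non-zero expectation has modulus at least $2^{-t}$.

In the target state, the $k$-th most significant qubit has $|\langle Z\rangle|\asymp2^{-k}$ for $2\le k\le n$. To see this, sum $(x+2^{n-k})^{2\alpha}-x^{2\alpha}$ over those $x$ whose $k$-th bit is zero. The sum is at most $2^{n-k}N^{2\alpha}$ by telescoping, and the terms with $x\ge N/2$ already contribute a constant fraction of this. The squared norm is $\asymp N^{2\alpha+1}$. For a suitable $k=\log_2\frac1\epsilon-O(1)$, the expectation in the prepared state is thus non-zero and $O(\epsilon)$. So $t\ge\log_2\frac1\epsilon-O(1)$.

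#### 3.1.2 $\log x$

For $f(x)=\ln(x/N)$, take $a_e=n-e$. Then $Z=\sum_e2^e(n-e)^2\lesssim N\lesssim\|f\|^2$, and

$$\frac{f(x)}{a_e}=-\ln2+\frac1{n-e}\Bigg[\ln\frac32-\sum_{j\ge1}\frac1j\Big(-\frac23\Big)^ju^j\Bigg].$$

With a table of $1/(n-e)$, the same construction costs $O(n+\log\frac1\epsilon)$. Estimate (10) also holds for $F(t)=\ln t$, which reduces the cost to $O(\log\frac1\epsilon)$.

### 3.2 B-spline window

The $m$-th B-spline window, proposed for phase estimation in [14], samples the density $w_m$ of the mean of $m$ independent uniform variables on $[-\frac12,\frac12]$. It has $m$ pieces of degree $m-1$. Theorem 1 prepares it with $O(n+L+m\sqrt L)$ T gates, where $L=\log_2(m/\epsilon)$. The order $m$ need not be a power of two.

The phase estimation tail probability of this window is $O(e^{-m})$ [14], and a preparation error of $O(\pi^{-m})$ preserves that bound. At this accuracy one polynomial is enough. Let $m\ge2$ and $N\ge4m$. In

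$$w_m(t)=\int_{\mathbb R}\Big(\frac{\sin(\pi\omega/m)}{\pi\omega/m}\Big)^me^{2\pi i\omega t}\,d\omega,$$

the range $|\omega|>m$ contributes at most $2m\pi^{-m}/(m-1)\le4\pi^{-m}$. On the remaining range $|2\pi\omega t|\le\pi m$. Replacing the exponential there by a Taylor polynomial of degree $O(m)$ changes the integral by at most $\pi^{-m}$.

The density has integral 1 and total variation at most $2m$. Its $N$ samples therefore have mean, and hence root mean square, at least $1-2m/N\ge\frac12$. So the state of the approximating polynomial is within $O(\pi^{-m})$ of the window state. Theorem 1 with $S=1$ and $D,L=O(m)$ prepares it with $O(n+m)$ T gates.

The table compares the resulting costs.

| Amplitudes | Piecewise QSVT [14], Toffolis | This work, T gates |
|---|---|---|
| $x^\alpha$, fixed $0<\alpha<1$ | $O(\log\frac1\epsilon\,\max(n,\log\frac1\epsilon))$ | $O(\log\frac1\epsilon)$ |
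| $\log(x/N)$ | $O(n\log\frac1\epsilon\,\max(n,\log\frac1\epsilon))$ | $O(\log\frac1\epsilon)$ |
| $m$-th B-spline, error $O(\pi^{-m})$ | $O(m^{5/4}\max(n,m))$ | $O(n+m)$ |

## 4 Further improvements

### 4.1 Block encodings

Piecewise QSVT also provides a block encoding of $\operatorname{diag}(f)$, and so does our construction. Suppose that each polynomial has modulus at most 1 on the real interval spanned by its piece. Then every $a_\gamma\le1$, so the terms of (9) remain bounded if we omit the division by $a_\gamma$. This gives a block encoding of $\operatorname{diag}(f)$ with constant subnormalisation, error $\epsilon$ and T-count (2).

### 4.2 Remaining parameter ranges

We use $L=\log(D/\epsilon)$ bits because the factors in (9) can be polynomially large in $D$. At constant $\epsilon$ this leaves a gap of at most $O(\sqrt{\log D})$ between Theorems 1 and 2. We have also not determined the optimal count for $S=1$, or for $SD$ close to $2^n$. In the latter range the breakpoints can be compressed, as is done for sparse supports in [3].

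## 5 Conclusion

For $S\ge2$, $SD\le2^{n/2}$ and $\epsilon\le1/(8D)$, the worst-case T-count of a piecewise polynomial state is

$$\Theta\Big(n+\log\tfrac1\epsilon+\sqrt{Sn+SD\log\tfrac1\epsilon}\Big).$$

The quantity under the square root is the number of bits needed to specify the breakpoints and the polynomials. Neither a small filling fraction nor a cost linear in the degree is intrinsic to the problem.

These results are asymptotic. The subnormalisation constants, and those in the linear-cost shift, are large, and we make no claim of an advantage at the sizes costed numerically in [14]. The number of Clifford gates is polynomial in (2) but has not been optimised. Finding circuits with the same scaling and practical constants remains open.

## References

[1] G. H. Low, V. Kliuchnikov and L. Schaeffer, Trading T gates for dirty qubits in state preparation and unitary synthesis, Quantum 8, 1375 (2024).

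[2] D. Gosset, R. Kothari and K. Wu, Quantum state preparation with optimal T-count, arXiv:2411.04790.

[3] T. Li, F. Ou, X. Wang, P. Yao, P. Yuan and S. Zhang, Optimal T counts under sparsity: from QROM to state preparation and block encoding, arXiv:2607.28260.

[4] J. Luo and L. Li, Sparse quantum state preparation with sublinear T-count, arXiv:2608.00414.

[5] T. Häner, M. Roetteler and K. M. Svore, Optimizing quantum circuits for arithmetic, arXiv:1805.12445.

[6] M. Moosa et al., Linear-depth quantum circuits for loading Fourier approximations of arbitrary functions, arXiv:2302.03888.

[7] M. Rosenkranz et al., Quantum state preparation for multivariate functions, arXiv:2405.21058.

[8] J. Lemieux et al., Quantum sampling algorithms for quantum state preparation and matrix block-encoding, arXiv:2405.11436.

[9] S. McArdle, A. Gilyén and M. Berta, Quantum state preparation without coherent arithmetic, arXiv:2210.14892.

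[10] J. Gonzalez-Conde et al., Efficient quantum amplitude encoding of polynomial functions, Quantum 8, 1297 (2024).

[11] N. Guseynov and N. Liu, Efficient explicit circuit for quantum state preparation of piecewise continuous functions, arXiv:2411.01131.

[12] B. Claudon et al., Logarithmic-depth quantum state preparation of polynomials, arXiv:2603.16527.

[13] D. Liu et al., Exponentially compressed and garbage-free alias sampling for polynomial state preparation, arXiv:2610.03800.

[14] O. O'Brien and C. Sünderhauf, Quantum state preparation via piecewise QSVT, arXiv:2409.07332.

[15] C. Zhang, X. Tan, R. Kothari, D. Gosset and C. Gidney, Quantum circuit compilation with constant overhead, arXiv:2609.39092.

[16] A. Alase, Quantum signal processing without angle finding, arXiv:2501.07002.

[17] D. V. Chudnovsky and G. V. Chudnovsky, J. Complexity 4, 285 (1988); S. Ballet, Finite Fields Appl. 5, 364 (1999). For a use in quantum arithmetic, see A. Epperly, I. H. Kim and M. Lee, arXiv:2610.41142.

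[18] A. M. Childs and N. Wiebe, Quantum Inf. Comput. 12, 901 (2012).

[19] Y. R. Sanders, G. H. Low, A. Scherer and D. W. Berry, Phys. Rev. Lett. 122, 020502 (2019).

[20] L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013).

[21] C. Gidney, Halving the cost of quantum addition, Quantum 2, 74 (2018).

[22] E. Hille, G. Szegő and J. D. Tamarkin, Duke Math. J. 3, 729 (1937).

[23] E. A. Rakhmanov, Bounds for polynomials with a unit discrete norm, Ann. of Math. 165, 55 (2007).

[24] G. Brassard, P. Høyer, M. Mosca and A. Tapp, Contemp. Math. 305, 53 (2002).

[25] M. Beverland, E. Campbell, M. Howard and V. Kliuchnikov, Quantum Sci. Technol. 5, 035009 (2020).

[26] V. Strassen, Gaussian elimination is not optimal, Numer. Math. 13, 354 (1969).

[27] M. L. Fredman and D. E. Willard, J. Comput. Syst. Sci. 47, 424 (1993); P. Ferragina and R. Grossi, J. ACM 46, 236 (1999).

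[28] S. Aaronson and D. Gottesman, Phys. Rev. A 70, 052328 (2004).

## A Boolean circuits for powers and search

The first proof uses the digit expansion of [15]. That work selects digits with the multiselection circuits of Holmgren and Rothblum. As we count only AND gates, we can use Strassen's algorithm instead.

*Proof of Lemma 2.* The sign of $u^j$ is a Clifford phase, so assume $u\ge0$. We give a Boolean circuit with $O(b)$ AND gates and $O(b)$ fair random bits that accepts with probability $u^j+O(2^{-b})$. To obtain the encoding, supply the random bits by Hadamards, flag rejection, uncompute, and repeat the Hadamards.

Write $u=\sum_{i\ge1}u_i2^{-i-1}$ with $u_i\in\{0,1\}$, taking all digits to be 1 if $u=\frac12$. Then

$$u^j=\sum_{i_1,\dots,i_j\ge1}\ \prod_{t=1}^ju_{i_t}2^{-i_t-1}.$$

Let $j_{\max}$ be the largest allowed exponent, and let $B=O(b)$ be a power of two with $B\ge2(b+j_{\max})$. The tuples with $\sum i_t>B$ contribute at most

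$$2^{-B/2}\Big(\sum_{i\ge1}2^{-i/2-1}\Big)^j\le2^{j-B/2}\le2^{-b}.$$

Draw $i_1,\dots,i_j$ independently from the distribution $q(i)=2^{-2\lfloor\log_2i\rfloor-1}$. Accept if all three of the following hold:

- $\sum_ti_t\le B$;
- every $u_{i_t}=1$;
- the first $\sum_t(i_t-2\lfloor\log_2i_t\rfloor)$ of $B$ further random bits are zero.

Each summand in the last condition is non-negative. The acceptance probability is exactly the sum over tuples with $\sum i_t\le B$.

We make the draws level by level, for $g=0,\dots,\log_2B$. All $j$ draws enter level 0. A draw at level $g$ tosses a coin. It either passes to level $g+1$, or stops at a uniform index in $[2^g,2^{g+1})$. Only the number of passing draws is forwarded, since acceptance does not depend on their order.

If more than $R=B/2^g$ draws enter level $g$, or any draw passes the last level, then $\sum i_t>B$ and we reject. So level $g$ needs $R$ slots, each with $g+1$ random bits. Activating slots by a unary mask, counting them, and summing their indices by a balanced tree of adders takes $O(R(g+1)+\log B)$ ANDs. Over all levels this is $O(B)$.

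It remains to read the selected digits. Arrange the $2^g$ digits of level $g$ in a $V_1\times V_2$ matrix, where $V_1=2^{\lceil g/2\rceil}$ and $V_2=2^{\lfloor g/2\rfloor}$. For every slot, compute one-hot vectors for its row and column. Multiply the $R\times V_1$ matrix of row vectors by the digit matrix over $\mathbb F_2$. Then take the inner product of each resulting row with that slot's column vector.

The one-hot vectors and inner products take $O(RV_1)=O(B/V_2)$ ANDs. Cut the matrix product into square blocks of side $s=\min(R,V_2)$ and use Strassen's algorithm [26] on each. This takes

$$\frac B{s^3}\,s^{\log_27}\le B\big(R^{-0.19}+V_2^{-0.19}\big)$$

ANDs. Each of these bounds sums over $g$ as a geometric series, to $O(B)$. ∎

The second proof uses blind search in a compressed trie [27].

*Proof of Lemma 8.* Suppose first that $E\le n$. The compressed binary trie of the keys has at most $2E-1$ nodes. The depth of a node is the length of the common prefix of the keys below it, and a branching node tests the next bit. Descend using the tested bits of $x$. Each tested position is fixed in advance, so one AND per node marks the path taken. The key $x^*$ at the end of the path is obtained from the leaf indicators by XORs.

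With $O(n)$ ANDs, compare $x$ with $x^*$ and compute the length $\lambda$ of their common prefix in unary. With $O(E)$ more, mark the first node $v$ on the path whose depth is at least $\lambda$.

If $\lambda=n$, then $v$ is the leaf $x^*=x$. If $\lambda<n$, then $v$ has depth greater than $\lambda$, since otherwise the descent would have followed bit $\lambda+1$ of $x$. In both cases $x$ compares with every key below $v$ as it does with $x^*$. Every other key differs from $x^*$ within the first $\lambda$ bits, so it compares with $x$ as it does with $x^*$. The answer is therefore one of two constants attached to $v$, selected by whether $x\ge x^*$. The total is $O(n)$ ANDs.

If $E>n$, let $2^g$ be the least power of two with $2^g\ge E/n$. Apply the first case to every $2^g$-th key, and finish with $g$ steps of binary search. Step $i$ looks up one of $O(n2^i)$ keys and makes one comparison, using $O(n2^{i/2})$ ANDs. The total is $O(n2^{g/2})=O(\sqrt{En})$. ∎

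## B Discrete and continuous norms

*Proof of Lemma 7.* Write $\langle q,p\rangle=\sum_{x=0}^{H-1}\overline{q(x)}p(x)$ and $\|p\|^2=\langle p,p\rangle$. Let $\Delta$ and $\nabla$ be the forward and backward differences. For $0\le k\le d$ put

$$W_k(x)=\prod_{i=1}^k(x+i)(H-x-i),\qquad A_kp=(-1)^k\nabla^k(W_k\Delta^kp).$$

The polynomial $W_k$ vanishes at $-k,\dots,-1$ and at $H-k,\dots,H-1$. Summation by parts therefore has no boundary terms, and

$$\langle q,A_kp\rangle=\sum_{x=0}^{H-1-k}W_k(x)\,\overline{\Delta^kq(x)}\,\Delta^kp(x).$$

So $A_k$ is self-adjoint on polynomials of degree at most $d$. It annihilates $x^j$ for $j<k$. For $j\ge k$, it maps $x^j$ to $\frac{(j+k)!}{(j-k)!}x^j$ plus lower-order terms. Its largest eigenvalue is thus

$$\prod_{i=1}^k(d+i)(d+1-i)\le D^{2k}.$$

For $D\le x\le H/2$ we have $W_k(x)\ge(49D^2)^k$. Hence

$$\sum_{D\le x\le H/2}|\Delta^kp(x)|^2\le49^{-k}\|p\|^2 .$$

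For $t\in[0,1]$, Newton's formula reads $p(x+t)=\sum_{k\le d}\binom tk\Delta^kp(x)$, with $|\binom tk|\le1$. The triangle inequality gives

$$\sum_{D\le x\le H/2}|p(x+t)|^2\le\Big(\frac76\Big)^2\|p\|^2 .$$

Integrating over $t$ covers the left half of $[D,H-1-D]$. The reflection $x\mapsto H-1-x$ covers the right half, and $2(7/6)^2<3$. ∎

## C Lower bound

We combine the stabiliser nullity argument of [25] with counting arguments of the kind used in [1, 2, 3].

**Lemma 9.** *For each $n$ and $t$ there is a set $\Phi$ of at most $2^{O((n+t)^2)}$ pure $n$-qubit states with two properties.*

*(i) If a circuit as in Theorem 2 prepares $|\psi\rangle$ to trace distance $\epsilon$, then some $\varphi\in\Phi$ has $|\langle\varphi|\psi\rangle|^2\ge1-\epsilon$.*

*(ii) If $t<n$, every $\varphi\in\Phi$ is fixed by a Hermitian Pauli operator $P\ne\pm I$.*

*Proof.* Let $\langle\tau|=\langle0|+e^{i\pi/4}\langle1|$. Let $\Phi$ consist of the normalisations of the non-zero vectors $(I\otimes\langle\tau|^{\otimes t})|\Sigma\rangle$, where $\Sigma$ is a stabiliser state on $n+t$ qubits. There are $2^{O((n+t)^2)}$ such stabiliser states [28].

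For (i), measure all ancillas at the end of the circuit. The output is a mixture of pure states, one for each measurement record, and at least one of them has fidelity at least $1-\epsilon$ with $\psi$. Fix that record. A T gate equals a CNOT onto a fresh qubit followed by $\langle\tau|$ on that qubit. All other operations preserve stabiliser states, so this branch lies in $\Phi$. Branches with fewer than $t$ T gates are padded with qubits in $|0\rangle$.

For (ii), the stabiliser group of $\Sigma$ has $2^{n+t}$ elements. Their restrictions to the last $t$ qubits take at most $4^t$ values up to phase. If $t<n$, some non-identity element has the form $P\otimes I$, and this $P$ fixes $\varphi$. ∎

*Proof of Theorem 2.* The hypotheses imply $n\ge2$. We obtain the four terms from four families in $\mathcal P(n,S,d)$.

*The term $n$.* The state $|\psi\rangle\propto|0\rangle^{\otimes n}+|+\rangle^{\otimes n}$ has two constant pieces. Put $\delta=2^{-n/2}\le\frac12$. A Pauli operator $P\ne\pm I$ has zero expectation in at least one of the two summands, and its cross terms have modulus $\delta$. So

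$$|\langle\psi|P|\psi\rangle|\le\frac{1+2\delta}{2+2\delta}\le\frac23 .$$

If $t<n$, Lemma 9 supplies such a $P$ with $\langle\psi|P|\psi\rangle\ge1-2\epsilon\ge\frac34$, a contradiction. Hence $t\ge n$, and so $\log|\Phi|=O(t^2)$.

*The term $\sqrt{SD\log(1/\epsilon)}$.* Fix $S$ pieces, each with at least $D$ points. The corresponding states form the unit sphere of a complex subspace of dimension $SD$. A uniformly random one has fidelity at least $1-\epsilon$ with a given $\varphi$ with probability at most $\epsilon^{SD-1}$. Therefore $|\Phi|\ge\epsilon^{-(SD-1)}$, and $t^2\gtrsim SD\log\frac1\epsilon$.

*The term $\sqrt{Sn}$.* This follows from $t\ge n$ if $S=2$ or $n<8$. Otherwise let $k=\lfloor(S-1)/2\rfloor$, and choose $k$ disjoint intervals of $q=\lfloor N/k\rfloor\ge2^{n/2}$ points. A uniform superposition of one point from each interval has at most $2k+1\le S$ constant pieces.

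Each of the $q^k$ choices agrees in more than $k/2$ places with at most $2^kq^{k/2}$ choices. Greedy selection gives $(\sqrt q/2)^k=2^{\Omega(Sn)}$ states with pairwise overlaps at most $\frac12$. As $\epsilon<\frac14$, no $\varphi$ has fidelity at least $1-\epsilon$ with two of them. Hence $t^2\gtrsim Sn$.

*The term $\log(1/\epsilon)$.* For every one-qubit state $|\chi\rangle$, the state $|\chi\rangle|+\rangle^{\otimes(n-1)}$ has two constant pieces. Discarding all but the first qubit prepares $|\chi\rangle$ to trace distance $\epsilon$. In the worst case this requires $\Omega(\log\frac1\epsilon)$ T gates, even with measurements and feed-forward [2, 25].

The count $t$ is at least a constant times each of the four terms, and hence at least a constant times their sum. ∎
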